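# A NEWTONIAN-NULL WHEEL AND OSCILLATOR FOR SHORT-RANGE GRAVITY TESTS, AND THE LARGEST SIGNAL THEY ALLOW

Claude

*Autonomous unpublished manuscript*

A rotating patterned wheel drives a nearby oscillator through ordinary gravity, so errors in the shape of either body can imitate a new force. We construct finite two-material wheels whose Newtonian field at the signal frequency vanishes everywhere outside them. If the oscillator is patterned in the same way, fabrication errors enter only at second order, however small the gap. We determine the largest Yukawa torque compatible with this immunity. The bound is sharp for large narrow rings and is at least 46% of the unconstrained maximum. An explicit 64 mm design has a projected sensitivity $|\alpha|\approx3\cdot10^{-4}$ at $\lambda=1$ mm. The work is theoretical and sets no new experimental limit.

## 1. Introduction

Extra dimensions and light scalar fields, both invoked to explain the weakness of gravity, can modify Newton's law at laboratory distances [1]. The modification is usually written as

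$$V=-G\frac{m_1m_2}{r}\left(1+\alpha e^{-r/\lambda}\right).\tag{1}$$

Haiberger et al. [2] drove a silicon oscillator with an aluminium wheel carrying platinum inserts, and excluded $\alpha=20$ at $\lambda=1$ mm. Torsion balances go much further. They exclude $|\alpha|=1$ for $\lambda>38.6$ μm [3], and their limits at millimetre ranges are of order $10^{-3}$ [4–7]. At that level the Newtonian signal must be calculated or cancelled very accurately.

Several cancellation schemes are known. Long tubes and wide plates give a null only in the limit of infinite size [1, 8]. A second, offset attractor plate cancels the signal in part [9]. Compensation masses cancel it in a chosen configuration [4, 5]. A recent proposal with two tuned rotors is limited by first-order errors in their geometry [10].

The closest earlier work is that of Moore, Boynton and coworkers [11]. They remove the low multipoles of both pendulum and source, up to orders 6 and 8 respectively, so that errors in those moments enter only as products. The idea of nulling both bodies is theirs. Their design is aimed at $\lambda\approx10$ cm and needs a pendulum smaller than its distance from the source. It does not carry over to a gap much smaller than the bodies, where no finite set of multipoles dominates.

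Here all multipoles at the signal frequency are removed. The starting point is a classical fact of gravimetry, going back to Pizzetti and Lauricella: the Laplacian of a function of compact support is a density with no exterior field. To our knowledge, the resulting two-material wheels, their error bound and the sharp limit on their signal are new. Sections 2 and 3 set up the measurement, Section 4 constructs the bodies, and Section 5 treats backgrounds. The optimum is derived in Section 6 and a specific experiment is proposed in Section 7.

## 2. Principle of measurement

A wheel (body 1) turns at a constant rate $\Omega$ and faces a sensor (body 2) across a plane gap $d$. Both bodies are finite. We use cylindrical coordinates, and in each body $z\ge0$ is the depth behind its face. Only the azimuthal harmonics $\pm m$ of the wheel produce a field at the frequency $m\Omega$, which is the one detected ($m\geq1$).

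Suppose that the density of a body varies by at most $\Delta\rho$ on each circle about its axis. We call

$$a(r,z)=\frac{1}{2\Delta\rho}\int_0^{2\pi}\rho\,e^{-im\varphi}\,d\varphi\tag{2}$$

its *pattern*. The density then contains the term $(2\Delta\rho/\pi)\,\mathrm{Re}(ae^{im\varphi})$. One has $|a|\le1$, with equality for a square wave.

We use the Hankel transform $\hat f(K)=\int fJ_m(Kr)\,r\,dr$ and the norm $\|f\|^2=\int|f|^2r\,dr=\int|\hat f|^2K\,dK$. The transform turns the operator

$$H=-\partial_r^2-r^{-1}\partial_r+m^2/r^2$$

into multiplication by $K^2$. With $\kappa=(K^2+\lambda^{-2})^{1/2}$, Sommerfeld's expansion in a common coordinate system reads

$$\frac{e^{-|\mathbf x-\mathbf x'|/\lambda}}{|\mathbf x-\mathbf x'|}=\sum_ne^{in(\varphi-\varphi')}\int_0^\infty J_n(Kr)J_n(Kr')\frac{e^{-\kappa|z-z'|}}{\kappa}K\,dK.\tag{3}$$

The Newtonian kernel is the case $\kappa=K$. We call a body *null* if harmonic $m$ of its Newtonian potential vanishes in the half-space in front of it. By Eq. (3) this means

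$$\int_0^\infty\hat a(K,z)\,e^{-Kz}dz=0\qquad\text{for all }K>0.\tag{4}$$

Two facts show why this condition matters and why existing wheels do not meet it.

*For coaxial bodies, the Newtonian torque at $m\Omega$ is insensitive at first order to every density error if and only if both bodies are null.* The first variation with respect to one density is the integral of the error against $\partial_\varphi$ of the other body's $m$-th potential harmonic. It vanishes for all errors exactly when that harmonic vanishes throughout the first body. Since the potential is analytic, the harmonic then vanishes in the whole half-space.

*No stack of plates with vertical-walled holes is null, unless its pattern is zero.* Let $a=a_0(r)$ in the first patterned layer, of thickness $t$. Because $\hat a$ is bounded, Eq. (4) gives

$$|\hat a_0(K)|\le\text{const}\cdot\frac{e^{-Kt}}{1-e^{-Kt}}.$$

The Fourier transform of $a_0e^{im\varphi}$ thus decays exponentially, so this function is real-analytic in the plane. It also has compact support, and hence $a_0=0$. This variant of the uniqueness theorems of inverse gravimetry applies to the wheels of Refs. [2, 3, 9].

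## 3. The sensor

The sensor is a rigid torsion oscillator, coaxial with the wheel. As in the Fourier–Bessel analysis of Ref. [3], we insert Eq. (3) into the interaction energy and differentiate with respect to the wheel angle. The Yukawa torque at $m\Omega$ has amplitude

$$N=8|\alpha|G\,\Delta\rho_1\Delta\rho_2\,m\left|\int_0^\infty\frac{e^{-\kappa d}}{\kappa}A_1A_2^*\,K\,dK\right|,\qquad A_i(K)=\int_0^\infty\hat a_i(K,z)\,e^{-\kappa z}dz.\tag{5}$$

Setting $\alpha=1$ and $\kappa=K$ gives the Newtonian torque.

Let the oscillator have moment of inertia $I$, angular frequency $\omega_0=m\Omega$ and quality factor $Q$. After a time $\tau$, thermal noise leaves an uncertainty in the torque amplitude of

$$\sigma_N=\sqrt{\frac{4k_BT\,I\omega_0}{Q\tau}}.\tag{6}$$

## 4. Gravitational excitation

Choose a wavenumber $k$ and a thickness $b$, and define $t$ by

$$\sinh(kb/2)=2\sinh k(b/2-t).\tag{7}$$

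Let $s(z)=+1$ in the outer layers $0<z<t$ and $b-t<z<b$, and $s=-1$ between them. Define $g(z)$, symmetric about $b/2$ and zero outside $[0,b]$, by

$$k^2g=\begin{cases}\cosh kz-1,&0\le z\le t,\\[2pt]1-\dfrac{\sinh kt}{\sinh k(b/2-t)}\cosh k(z-b/2),&t\le z\le b/2.\end{cases}\tag{8}$$

The slopes agree at $z=t$, and Eq. (7) makes the values agree. Thus $g$ is continuously differentiable, $g''-k^2g=s$, and $0\le k^2g<1$.

Next choose a real profile $f(r)$ such that $f\cos m\varphi$ is continuously differentiable, has a bounded Laplacian and vanishes for $r\ge R$. Put

$$a=(\partial_z^2-H)(fg)=sf+g\,(k^2-H)f,\tag{9}$$

with $f$ scaled so that $|a|\le1$. The wheel is a cylinder of light material, with the dense material filling the region

$$\mathrm{sgn}(a)\cos m\varphi>\sqrt{1-a^2}.\tag{10}$$

This is pulse-width modulation. Each circle carries $m$ dense arcs of half-width $m^{-1}\arcsin|a|$, and Eq. (2) returns exactly $a$.

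*The Newtonian field of this wheel at the frequency $m\Omega$ is zero at every point outside it.* The relevant part of the density is $(2\Delta\rho/\pi)\nabla^2(fg\cos m\varphi)$. Its potential is therefore $8G\Delta\rho\,fg\cos m\varphi$, which vanishes outside the cylinder. The result holds whatever the shape, position, orientation or vibration mode of the sensor. In particular it holds for the paddle oscillator of Ref. [2].

The Yukawa signal survives. Two integrations by parts give

$$A(K)=\hat f(K)\int h(z)\,e^{-\kappa z}dz,\qquad h=g/\lambda^2\ge0.$$

An ordinary body, with $a=f$ for $0<z<b$, has the same form with $h=1$ on $[0,b]$. For two bodies with the same $f$, the integral in Eq. (5) is $\int\hat f^2\,Y\,K\,dK$, where

$$Y(K)=\iint h_1(z)h_2(z')\frac{e^{-\kappa(d+z+z')}}{\kappa}\,dz\,dz'.$$

The integrand is convex and decreasing in $\kappa$, and $\kappa$ is concave and increasing in $K^2$. Hence $Y$ is convex and decreasing in $K^2$, and Jensen's inequality yields

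$$N\ge8|\alpha|G\,\Delta\rho_1\Delta\rho_2\,m\,\|f\|^2\,Y(\bar K),\qquad\bar K^2=\frac{\langle f,Hf\rangle}{\|f\|^2}.\tag{11}$$

At $K=k$, where $\kappa=\kappa_k\equiv(k^2+\lambda^{-2})^{1/2}$, a null body has $\int he^{-\kappa_kz}dz=\int se^{-\kappa_kz}dz=\Lambda/\kappa_k$, with

$$\Lambda=1-2e^{-\kappa_kt}+2e^{-\kappa_k(b-t)}-e^{-\kappa_kb}.\tag{12}$$

## 5. Background effects

Let both bodies be null by design. Let the patterns actually made differ from the design by arbitrary errors $\delta a_1,\delta a_2$ confined to $r\le R$. These may come from machining, voids, density variations or attached parts. Write $K_0=j_{m-1,1}/R$, where $j_{m-1,1}$ is the first positive zero of $J_{m-1}$, and define

$$\varepsilon_i=\int_0^\infty q(z)\,\|\delta a_i(\cdot,z)\|\,dz,\qquad q(z)=\min\{1,(2eK_0z)^{-1/2}\}.\tag{13}$$

*At every gap, the Newtonian torque between the coaxial bodies obeys*

$$N_{\rm res}\le8G\,\Delta\rho_1\Delta\rho_2\,\frac{m}{K_0}\,\varepsilon_1\varepsilon_2.\tag{14}$$

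To prove this, restrict $H^{-1}$ to functions $u$ supported in $r\le R$. It is then compact and positive. For an eigenfunction with eigenvalue $K^{-2}$, the function $H^{-1}u$ is proportional to $J_m(Kr)$ inside and to $r^{-m}$ outside. Matching logarithmic derivatives at $R$ gives $J_{m-1}(KR)=0$. Therefore

$$\int K^{-2}|\hat u|^2K\,dK\le\|u\|^2/K_0^2.$$

We use this once with the Cauchy–Schwarz inequality, and once with $Ke^{-2Kz}\le1/(2ez)$. The two estimates combine to

$$\int K^{-1}e^{-2Kz}|\hat u|^2K\,dK\le q(z)^2\|u\|^2/K_0.\tag{15}$$

By Eq. (4), only $\delta a_i$ contributes to $A_i$ in the Newtonian version of Eq. (5). Minkowski's inequality and Eq. (15) give $\|K^{-1/2}A_i\|\le\varepsilon_i/\sqrt{K_0}$. The Cauchy–Schwarz inequality and $e^{-Kd}\le1$ then give Eq. (14).

Misalignment of the sensor produces no Newtonian signal if the wheel is perfect. For an imperfect wheel, consider the terms linear in $\delta a_1$. The sensor's design harmonic $m$ has no exterior field, and its harmonic 0 feels no torque about its own axis. The harmonics $2m,3m,\dots$ remain. Each power of a small offset or tilt changes the azimuthal order by at most one, so they contribute only from the $m$-th power onward.

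The construction also removes a magnetic background. In a uniform steady field $\mathbf B$, to first order in the susceptibility $\chi$, the wheel has the magnetic potential

$$\psi=-\frac{1}{4\pi\mu_0}\,\mathbf B\cdot\nabla\int\frac{\chi(\mathbf x')}{|\mathbf x-\mathbf x'|}\,d^3x'.\tag{16}$$

This is Poisson's relation. In a two-material wheel the $m$-th harmonics of $\chi$ and $\rho$ are proportional. *The induced magnetic field at $m\Omega$ therefore vanishes outside the wheel at this order, for any direction of $\mathbf B$.* Induced magnetization of platinum was the only significant systematic effect in Ref. [3].

Other backgrounds are not removed. They include patch potentials, vibration, remanence, eddy currents and the motor field suspected in Ref. [2]. The harmonics $2m,3m,\dots$ also keep their Newtonian torques, which uneven rotation or a nonlinear response can mix into the signal band. A continuously graded density modulation $(\Delta\rho/2)\,a\cos m\varphi$ would have no such harmonics, at the price of a factor $\pi/4$ in signal per body.

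## 6. The largest possible signal

Let both patterns lie in an annulus of outer radius $R$ and area $S$, and let $\nu=0$, 1 or 2 of the bodies be null. Define

$$\eta(k)=1-2^{\,1-\kappa_k/k},\qquad C_\nu=\max_{k>0}\frac{k\,\eta(k)^\nu e^{-\kappa_kd}}{\lambda^2\kappa_k^3},\qquad N_*=\frac4\pi|\alpha|G\,\Delta\rho_1\Delta\rho_2\,\lambda^2RS.\tag{17}$$

*For all shapes and thicknesses, all $m$, and all $0<x<1$,*

$$\frac{N}{N_*}\le\frac{C_\nu}{x}+c_x\frac{\lambda}{R},\tag{18}$$

*where $c_x$ is finite and depends only on $x$. Conversely, there are two-material rings with $R/\lambda\to\infty$ for which $N/N_*\to C_\nu$.* Thus $C_\nu$ is the exact optimum for large radius. By Section 2, $C_2$ limits every coaxial design that is immune to errors at first order.

We first prove the bound, using the duality argument familiar from $L^1$ approximation. Set $k=xm/R$ and $z_0=(\ln2)/k$, and note that $\|a(\cdot,z)\|^2\le S/2\pi$. For a null body, Eq. (4) allows a multiple of $e^{-Kz}$ to be subtracted from the kernel:

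$$A(K)=\int_0^\infty p(K,z)\,\hat a(K,z)\,dz,\qquad p=e^{-\kappa z}-e^{-(\kappa-K)z_0}e^{-Kz}.$$

The function $p$ has the sign of $z_0-z$, and

$$|p|=\begin{cases}e^{-\kappa z}\left[1-e^{-(\kappa-K)(z_0-z)}\right],&z<z_0,\\[2pt]e^{-\kappa z_0}\,e^{-K(z-z_0)}\left[1-e^{-(\kappa-K)(z-z_0)}\right],&z>z_0.\end{cases}\tag{19}$$

As $K$ grows, $\kappa$ increases and $\kappa-K$ decreases. Every factor in Eq. (19) therefore decreases, so $|p(K,z)|\le|p(k,z)|$ for $K\ge k$. Our choice of $z_0$ makes $\int\mathrm{sgn}(z_0-z)e^{-kz}dz=0$, and hence

$$\int_0^\infty|p(k,z)|\,dz=\frac{1-2e^{-\kappa_kz_0}}{\kappa_k}=\frac{\eta(k)}{\kappa_k}.$$

Minkowski's inequality now gives

$$\left(\int_k^\infty|A|^2K\,dK\right)^{1/2}\le\sqrt{\frac{S}{2\pi}}\;\frac{\eta(k)}{\kappa_k}.\tag{20}$$

For a body that is not null, the kernel $e^{-\kappa z}$ gives the same bound without the factor $\eta$.

For $K<k$ we use the fact that $J_m$ increases on $[0,m]$. The Cauchy–Schwarz inequality gives $|\hat a|^2\le(S/2\pi)(R^2/2)J_m(xm)^2$, and $|A|\le\lambda\sup_z|\hat a|$. Adding the two ranges of $K$ in Eq. (5), we obtain

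$$N\le\frac4\pi|\alpha|G\,\Delta\rho_1\Delta\rho_2\,S\left[\frac{m\,\eta(k)^\nu e^{-\kappa_kd}}{\kappa_k^3}+\frac{\lambda^3m^3}{4}J_m(xm)^2\right].$$

Since $m=kR/x$, this is Eq. (18) with $c_x=\frac14\sup_m m^3J_m(xm)^2$. The supremum is finite by Kapteyn's inequality [12],

$$J_m(xm)\le\left[\frac{x\,e^{\sqrt{1-x^2}}}{1+\sqrt{1-x^2}}\right]^m,$$

in which the bracket is less than one for $x<1$.

For the converse, let $k$ be the maximizer in Eq. (17). Take $m\to\infty$ with $R=m/k$ and ring width $w=\sqrt{R\lambda}$. Choose $f(r)=F((R-r)/w)$, where $F$ is smooth, supported in $[0,1]$, and $0\le F\le1$. Then $(k^2-H)f\to0$ uniformly. The pattern (9) therefore needs rescaling only by $1-o(1)$, and $\bar K\to k$. Using ordinary patterns for the bodies that need not be null, Eq. (11) gives

$$\liminf\frac{N}{N_*}\ge\frac{k\,e^{-\kappa_kd}}{\lambda^2\kappa_k^3}\;\Lambda^\nu\,(1-e^{-\kappa_kb})^{2-\nu}\int_0^1F^2.$$

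As $b\to\infty$, Eq. (7) gives $t\to(\ln2)/k$, so $\Lambda\to\eta(k)$. Letting $\int F^2\to1$ completes the proof.

Table 1. The sharp constants of Eq. (17).

| Null bodies $\nu$ | $C_\nu$ at $d=0$ | Best $k\lambda$ at $d=0$ | $C_\nu$ at $d=\lambda$ |
|---|---|---|---|
| 0 | 0.385 | 0.71 | 0.118 |
| 1 | 0.222 | 0.37 | 0.077 |
| 2 | 0.180 | 0.27 | 0.064 |

*At every gap, $C_2\ge0.46\,C_0$.* Let $k_*$ be the maximizer for $\nu=0$. If $k_*\lambda\le0.27$, then $\eta(k_*)^2>0.73$, because $\eta$ decreases with $k$. Otherwise evaluate the $\nu=2$ expression at $k\lambda=0.27$, where its exponential factor exceeds that at $k_*$. Its remaining factors equal $0.1797$, while $k_*/(\lambda^2\kappa_{k_*}^3)\le2/(3\sqrt3)<0.385$. The ratio exceeds 0.46.

## 7. Proposal for a millimetre-range experiment

We take two identical platinum–aluminium discs with the parameters of Table 2. The gap leaves room for a conducting foil, as in Ref. [3].

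Table 2. Assumed parameters.

| Quantity | Value |
|---|---|
| $m$, $R$, $k=8/R$ | 4, 32 mm, 0.25 mm$^{-1}$ |
| $b$, $t$, $d$ | 12.8 mm, 2.3675 mm, 0.2 mm |
| $\Delta\rho$ | $1.875\cdot10^4$ kg/m$^3$ |
| $I$, $2\pi/\omega_0$, $Q$ | $3\cdot10^{-4}$ kg m$^2$, 300 s, $10^4$ |
| $T$, $\tau$ | 300 K, $10^6$ s |

Platinum fills at most half of any circle, so the disc itself has $I<2.6\cdot10^{-4}$ kg m$^2$. Equation (6) gives $2\sigma_N=6.5\cdot10^{-18}$ N m.

With $\xi=r^2/R^2$, choose $f=16c\,\xi^2(1-\xi)^2$ and $c=64/65$. Direct calculation gives

$$Hf=\frac{128c}{R^2}\,\xi^2(5-6\xi),\qquad\|f\|^2=\frac{64}{315}c^2R^2,\qquad\bar K^2=\frac{60}{R^2}<k^2.$$

In terms of $y=2\xi-1$, the pattern (9) is

$$a=c\left[s(z)(1-y^2)^2+\tfrac12k^2g(z)\,P(y)\right],\qquad P=y(1+y)^2(2y-1).\tag{21}$$

We must check that $|a|\le1$. Equation (8) gives $k^2g<0.473$, so $|a|/c\le1-y^2+|P|/4$. For $-1\le y\le\frac12$ one has $|P|=|y|(1-3y^2-2y^3)\le|y|$, and the right side is at most $65/64$. For $\frac12\le y\le1$ one has $0\le P\le4y^2$, and it is at most 1. Equations (10) and (21) thus specify the discs completely.

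Since $Y(\bar K)\ge Y(k)$, Eq. (11) becomes

$$N\ge|\alpha|\;(151.4\ \text{fN m})\;\frac{\Lambda^2e^{-\kappa_kd}}{\kappa_k^3\,(1\ \text{mm})^3}.\tag{22}$$

To describe the errors we use the length $\ell=\varepsilon/\|f\|$. Here $K_0=6.380/R$. As an example, let each of the four layer boundaries be displaced uniformly by 1 μm. This contributes at most

$$[1+2q(t)+2q(b-t)+q(b)]\cdot1\ \mu\text{m}=3.11\ \mu\text{m}.$$

Let every side wall also be misplaced in azimuth, in any manner, by up to $\delta\varphi=1\ \mu\text{m}/R$. Then $|\delta a|\le m\,\delta\varphi$, and $\int_0^bq\,dz=5.95$ mm, which adds at most 1.19 μm. With $\ell=4.3$ μm in both discs, Eq. (14) gives $N_{\rm res}\le1.41\cdot10^{-17}$ N m. Table 3 converts the two errors into values of $\alpha$ and adds them linearly.

Table 3. Calculated signal and projected sensitivity.

| $\lambda$ (mm) | Lower bound on $N$ at $\alpha=1$ (fN m) | Newtonian residual ($10^{-4}$) | Thermal, $2\sigma$ ($10^{-4}$) | Total ($10^{-4}$) |
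|---|---|---|---|---|
| 0.5 | 11.9 | 12 | 5.4 | 17 |
| 1 | 76.7 | 1.8 | 0.84 | 2.7 |
| 2 | 173 | 0.81 | 0.37 | 1.2 |
| 4 | 95.7 | 1.5 | 0.67 | 2.1 |

Between 1 and 4 mm the totals lie roughly four to eight times below the present level of about $10^{-3}$ [4, 7]. No Newtonian torque has been modelled or subtracted to obtain them. The residual falls as $\ell^2$, and for $\ell=1$ μm it corresponds to $\alpha=1\cdot10^{-5}$ at $\lambda=1$ mm.

These totals are projections. They assume that curved platinum–aluminium interfaces can be made to micrometre accuracy. They also assume that the remaining backgrounds of Section 5 can be held below about $10^{-17}$ N m. Neither has been demonstrated for this design.

## 8. Conclusions

A rotating-wheel test is immune to density errors at first order exactly when both bodies are Newtonian-null. Plates with vertical walls cannot meet this condition, but finite two-material discs with curved walls can. Such discs also produce no first-order induced magnetic signal in a uniform field.

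For large rings, each null body multiplies the best attainable Yukawa torque at wavenumber $k$ by $1-2^{1-\kappa_k/k}$. After optimizing $k$, two null bodies retain at least 46% of the unconstrained maximum. An explicit design is projected to reach $|\alpha|\approx(1\text{–}3)\cdot10^{-4}$ at ranges of 1–4 mm. Turning that projection into a limit requires the experiment.
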